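# Superrigidity and finiteness for embeddings of Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study arbitrary Lie algebra homomorphisms between symmetrizable Kac–Moody algebras. Every such homomorphism is integrable unless the source has a component of type $A_1$ or $A_1^{(1)}$. For an indefinite source we obtain a standard form under conjugation and an analogue of Dynkin's finiteness theorem. It follows that π-systems of any fixed type without affine components form finitely many Weyl group orbits, and that nonzero endomorphisms of indefinite derived Kac–Moody algebras are automorphisms. We also prove the conjecture of Raghavan, Roy and Viswanath that Morita's relation is a partial order.

## 1. Introduction

All Lie algebras are complex, and all generalized Cartan matrices are symmetrizable. Let $\mathfrak g=\mathfrak g(A)$ be a Kac–Moody algebra with Kac–Moody group $G$. "Conjugate" means conjugate under $G$. Let $\mathfrak g'(B)$ be the derived algebra of a second Kac–Moody algebra, with Chevalley generators $e_j,f_j,h_j$. We study Dynkin's problem [D] in this setting: describe all homomorphisms $\varphi:\mathfrak g'(B)\to\mathfrak g$ up to conjugacy.

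### Previous results

Most known results concern *regular* embeddings, which send the $e_j,f_j$ to real root vectors. They correspond to *π-systems*, the sets of real roots whose differences are not roots [N, FN, FT, HKV].

Prompted by Damour's question on the conjugacy of embeddings $AE_3=A_1^{++}\to E_{10}$, Carbone, Raghavan, Ransingh, Roy and Viswanath [CRRRV] studied Weyl group orbits of π-systems. They counted the orbits, and so proved finiteness, when $A$ is simply laced and $B$ is a simply-laced overextension. They also showed that there can be infinitely many orbits when $B$ is affine. Caprace [C1] had proved a finiteness theorem for reflection subgroups, which applies to types with no affine component and $b_{ij}b_{ji}\le3$ for $i\ne j$. Raghavan, Roy and Viswanath [RRV] proved that regular embeddability is antisymmetric for finite, untwisted affine and hyperbolic types, and conjectured it in general.

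Beyond the regular case, there are structure theorems for ad-locally finite subalgebras [PK, KP], for graded subalgebras [M], and for subalgebras that grade $\mathfrak g$ by their root system [BR]. Homomorphisms from algebraic groups to $G$ are studied in [C2, H].

The obstacle to a general theory is that a Lie algebra homomorphism need not integrate to a group. Indefinite algebras contain many copies of $\mathfrak{sl}_2$ that do not act locally finitely [NO, FKN]. To my knowledge it was not known whether $\mathfrak{sl}_3$ can embed in $E_{10}$ in this way.

### New results

Call $\varphi$ *integrable* if all $\varphi(e_j)$ and $\varphi(f_j)$ are ad-locally nilpotent on $\mathfrak g$.

**Theorem A (superrigidity).** *If $B$ has no component of type $A_1$ or $A_1^{(1)}$, then every homomorphism $\varphi:\mathfrak g'(B)\to\mathfrak g$ is integrable. The elements $\varphi(e_j),\varphi(f_j)$ act locally nilpotently on every integrable $\mathfrak g$-module.*

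Both exceptions are necessary, because both algebras map onto $\mathfrak{sl}_2$.

For a set $J$ of vertices of the diagram of $A$, let $\mathfrak g_J\cong\mathfrak g'(A_J)$ be the subalgebra generated by the corresponding Chevalley generators.

**Theorem B (standard form).**

(a) *If $B$ is of finite type and $\varphi$ is integrable, then $\varphi$ is conjugate to a homomorphism into some $\mathfrak g_J$ of finite type.*

(b) *If $B$ is indecomposable and indefinite, every $\varphi$ is conjugate to a sum $\sum_K\varphi_K$ of homomorphisms $\varphi_K:\mathfrak g'(B)\to\mathfrak g_K$. Here $K$ runs over the components of a subdiagram $J$, and each $K$ is indefinite. Each $\varphi_K$, possibly after composition with the Chevalley involution of $\mathfrak g'(B)$, satisfies*
$$\varphi_K(e_j)\in\mathfrak n_+,\qquad \varphi_K(f_j)\in\mathfrak n_-,\qquad \varphi_K(h_j)\in\sum_{i\in K}\mathbb Z_{\ge0}\,\alpha_i^\vee .$$

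Theorems A and B(a) reduce the finite-dimensional simple subalgebras of $\mathfrak g$ of rank at least two to Dynkin's classification. For example, $\mathfrak{sl}_{11}$ does not embed in $E_{10}$ in any way.

An integrable $\varphi$ can be conjugated so that all $\varphi(h_j)$ lie in the Cartan subalgebra $\mathfrak h$. The Weyl group orbit of the tuple $(\varphi(h_j))_j$ is then well defined, and we call it the *characteristic* of $\varphi$. In finite dimension this is Dynkin's invariant for linear equivalence.

**Theorem C (finiteness).**

(a) *If $B$ has no affine component, the integrable homomorphisms $\mathfrak g'(B)\to\mathfrak g$ have only finitely many characteristics.*

(b) *If $B$ is indecomposable and indefinite, there is a computable finite-dimensional subspace of $\mathfrak g$ such that every homomorphism has a conjugate sending all Chevalley generators into it. It is decidable whether $\mathfrak g'(B)$ embeds in $\mathfrak g(A)$.*

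Part (a) fails for conjugacy classes: one characteristic can contain uncountably many of them (Example 7.1).

**Corollary D.** *The π-systems of type $B$ form finitely many Weyl group orbits in every $\mathfrak g(A)$ if and only if $B$ has no affine component.*

**Corollary E.** *If $A$ is indecomposable and indefinite, every nonzero endomorphism of $\mathfrak g'(A)$ is an automorphism.*

Morita's relation $B\preceq A$ means that $\mathfrak g(A)$ has a linearly independent π-system of type $B$.

**Corollary F** ([RRV, Conjecture 4.2]). *The relation $\preceq$ is a partial order on symmetrizable generalized Cartan matrices, taken up to reordering.*

**Corollary G.** *The embeddings $AE_3\to E_{10}$ are integrable and have finitely many characteristics. Those of Dynkin index one form a single $\operatorname{Aut}(E_{10})$-orbit. There is also an embedding of index two, so not all embeddings are conjugate.*

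We do not list all the classes in Corollary G, and we give no standard form for affine sources.

The main tool is an optimal grading of $\mathfrak g$ attached to an arbitrary finite set of elements. It is modelled on the minimal $K$-types of Moy and Prasad [MP]. The Kempf–Ness method [KN] and the Kac–Peterson Hermitian form then control the leading terms. Proposition 3.3 is an analogue, for these leading terms, of Marquis's theorem on brackets of root vectors [M].

## 2. Preliminaries

We follow [Kac]. Let $I$ be the index set of $A$, and let $\Delta,Q,W$ be its roots, root lattice and Weyl group. Identify $\mathfrak h$ with $\mathfrak h^*$ by a standard invariant form $(\cdot|\cdot)$. Let $\Lambda_i$ be real fundamental weights and put $\rho=\sum\Lambda_i$. Call $\xi$ *antidominant* if $(\xi|\alpha_i)\le0$ for all $i$.

For $J\subset I$ we have the usual $\Delta_J,Q_J,W_J,G_J$ and
$$\mathfrak l_J=\mathfrak h+\mathfrak g_J,\qquad \mathfrak p_J^\pm=\mathfrak l_J+\mathfrak n_\pm=\mathfrak l_J\oplus\mathfrak u_J^\pm .$$
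Conjugates of $\mathfrak p_J^-$ are *negative parabolics*, and conjugates of $\mathfrak b_-=\mathfrak p_\emptyset^-$ are *negative Borels*. The Chevalley involution exchanges the signs, so every statement has a *mirror image*. Let $J^\perp$ be the set of vertices outside $J$ and not adjacent to $J$, and put $\tilde J=J\cup J^\perp$.

We use the following standard facts.

**(F1)** [Kac, Ch. 5] The set of positive imaginary roots is $W$-stable, and any two have nonpositive product. If $K$ is connected and not of finite type, some positive imaginary root $\gamma$ has support $K$. If $K$ is indefinite, one can arrange that $(\gamma|\alpha_i)<0$ for all $i\in K$.

**(F2)** [Kac, Thm 11.7] Let $*$ be the antilinear anti-involution that exchanges $e_i$ and $f_i$ and fixes $\mathfrak h_{\mathbb R}$. The Hermitian form $\langle x,y\rangle=(x|y^*)$ is positive definite on $\mathfrak n_+\oplus\mathfrak n_-$, and $[x,y^*]=\langle x,y\rangle\alpha$ for $x,y\in\mathfrak g_\alpha$.

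For dominant integral $\Lambda$, let $M(\Lambda)$ be the irreducible module of **lowest** weight $-\Lambda$. It has a positive definite Hermitian form. On both $\mathfrak g$ and $M(\Lambda)$, weight spaces are orthogonal and $z^*$ is adjoint to $z$. Writing $\|u\|^2=\langle u,u\rangle$, we get
$$\|zu\|^2=\|z^*u\|^2-\langle[z,z^*]u,u\rangle. \tag{1}$$

**(F3)** [PK] The group $G$ acts compatibly on all integrable modules and has Bruhat and Birkhoff decompositions. Every ad-diagonalizable subalgebra is conjugate into $\mathfrak h$. By the Bruhat decomposition, $G$-conjugate tuples in $\mathfrak h$ are $W$-conjugate. We write $\dot w\in G$ for a lift of $w\in W$.

**(F4)** By the Poincaré–Birkhoff–Witt theorem, a finite-dimensional Lie algebra acts locally finitely on a module if the elements of some basis do. Suppose also that a Lie algebra is generated by ad-locally nilpotent elements acting locally nilpotently on a module. Then it is spanned by such elements, namely the conjugates of the generators under products of their exponentials.

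**Lemma 2.1.** *If $K$ is connected and indefinite, every proper ideal of $\mathfrak g_K$ is central.*

*Proof.* By (F1), choose $\theta\in\mathfrak h\cap\mathfrak g_K$ with $\alpha_i(\theta)<0$ for $i\in K$. An ideal is spanned by eigenvectors of $\operatorname{ad}\theta$, and each lies in $\mathfrak n_+$, $\mathfrak h$ or $\mathfrak n_-$. A noncentral ideal therefore contains, say, a nonzero eigenvector $u\in\mathfrak n_+$.

Some $[f_i,u]$ is nonzero [Kac, Lemma 1.5]. It is an eigenvector, so it lies in $\mathfrak n_+$ or in $\mathbb C\alpha_i^\vee$. By induction on height, the ideal contains some $\alpha_i^\vee$. By connectedness it is $\mathfrak g_K$. ∎

**Lemma 2.2.** *Let $\lambda$ be a real linear form on $Q_K$ with all $\lambda(\alpha_i)\ge0$. Suppose $K_0=\{i\in K:\lambda(\alpha_i)=0\}$ is of finite type. Then there is $c>0$ such that $\mu(\beta)\ge c\operatorname{ht}\beta$ for all $\mu$ near $\lambda$ and all positive $\beta\in\Delta_K\setminus\Delta_{K_0}$.*

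*Proof.* The linear form $\beta\mapsto\sum_{w\in W_{K_0}}\operatorname{ht}(w\beta)$ vanishes on $Q_{K_0}$. So on positive roots it is at most a constant multiple of $\lambda$. On the roots in question it is at least $\operatorname{ht}\beta$, since each $w\beta$ is positive. This proves the inequality for $\lambda$, and it persists nearby with a smaller $c$. ∎

Call a subset $S\subset\mathfrak p_J^-$ *$J$-reduced* if no $G_J$-conjugate of $S$ lies in $\mathfrak p_{J'}^-$ with $J'\subsetneq J$. Every subset of $\mathfrak g$ has a conjugate that is $J$-reduced for some $J$. We note:

**(R)** If $S$ is $J$-reduced and $K$ is a component of $J$ of finite type, then the subalgebra generated by $S$ has nonsolvable image in the direct factor $\mathfrak g_K$ of $\mathfrak l_J$.

Indeed, otherwise $G_K$ would conjugate $S$ into $\mathfrak p^-_{J\setminus K}$.

## 3. An optimal grading

In this section $V$ is a $J$-reduced subspace with finite basis $x_1,\dots,x_m$, and $K$ is a component of $J$ that is not of finite type. A real linear form $\lambda$ on $Q$ grades $\mathfrak g$, with $\mathfrak g_\alpha$ in degree $\lambda(\alpha)$. It grades $M(\Lambda)$ likewise, with the lowest weight in degree $0$. Put $T=\operatorname{Hom}(Q,\mathbb C^\times)$.

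**Proposition 3.1.** *After conjugating $V$ by an element of $G_K$, there are a form $\lambda$ with all $\lambda(\alpha_i)\ge0$, a number $r>0$, and an antidominant $\xi\in\sum_{i\in K}\mathbb Q_{>0}\alpha_i$ such that:*

(a) *$K_0=\{i\in I:\lambda(\alpha_i)=0\}$ is a subset of $K$ of finite type.*

(b) *$x_k=\bar x_k+(\text{terms of degree}<r)$, where $\bar x_k\in\mathfrak g_K$ has degree $r$.*

(c) *$\xi\perp\Delta_{K_0}$. If $K$ is affine, then $\xi\perp\Delta_K$. If $K$ is indefinite, then $(\xi|\alpha_i)<0$ for $i\in K\setminus K_0$.*

(d) *Put $R=T\ltimes G_{K_0}$ and $\bar x=(\bar x_k)_k$. The closure of $\mathbb C^\times R\,\bar x$ contains a tuple $z$ with $\sum_k[z_k,z_k^*]=\xi$.*

*Proof.* **Step 1: a minimization problem.** For $g\in G_K$, let $S(g)$ be the set of roots of $\Delta_K$ that occur in elements of $gV$. For a real linear form $\mu$ on $Q_K$, put
$$D(g,\mu)=\max\big(\{0\}\cup\mu(S(g))\big),\qquad \Phi(\mu)=\sum_\beta e^{-\mu(\beta)}.$$
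The sum is over the positive imaginary roots of $\Delta_K$, without multiplicity. Both functions are invariant under $(g,\mu)\mapsto(\dot wg,w\mu)$ for $w\in W_K$.

Let $\mathcal C$ be the cone of forms that are nonnegative on the simple roots. For each $i\in K$, the set $S(g)$ contains a positive root involving $\alpha_i$, since otherwise $gV\subset\mathfrak p^-_{J\setminus\{i\}}$. Hence
$$D(g,\mu)\ge\max_{i\in K}\mu(\alpha_i)\qquad(\mu\in\mathcal C). \tag{2}$$

The function $\Phi$ is lower semicontinuous. It is infinite at $\mu\in\mathcal C$ if $\{i:\mu(\alpha_i)=0\}$ is not of finite type. Otherwise it is finite and smooth near $\mu$, by Lemma 2.2.

Take a minimizing sequence $(g_n,\lambda_n)$ for $D+\Phi$ on $G_K\times\mathcal C$. By (2) we may assume $\lambda_n\to\lambda$. Then $\Phi(\lambda)<\infty$, so the zero set $K_0$ of $\lambda$ is of finite type. By Lemma 2.2, the positive roots in $S(g_n)$ have bounded height. Passing to a subsequence, we may assume that the set of these roots is independent of $n$. The minimum is then attained at $(g_1,\lambda)$.

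Replace $V$ by $g_1V$ and put $r=D(1,\lambda)$. This is positive by (2), as $K_0\ne K$. Extend $\lambda$ to $Q$ by giving it a sufficiently small positive value on each $\alpha_i$ with $i\notin K$. Every positive root occurring in $V$ lies in $\Delta_K$ or $\Delta_{J\setminus K}$, so (a) and (b) hold.

**Step 2: the vector $\xi$.** Put $\xi_0=\sum_\beta e^{-\lambda(\beta)}\beta=-d\Phi(\lambda)$. Every form near $\lambda$ is $W_{K_0}$-conjugate into $\mathcal C$, and $G_{K_0}$ preserves the grading. So for each $l\in G_{K_0}$, the function $D(l,\cdot)+\Phi$ has an unconstrained local minimum at $\lambda$. Differentiating in a direction $\mu$ gives
$$\max\{\mu(\alpha):\alpha\text{ occurs in }l\bar x\}\ge\mu(\xi_0).$$
Thus $\xi_0$ lies in the convex hull $P_l$ of the roots occurring in $l\bar x$.

By (F1), $\xi_0$ has support $K$. For $i\in K$, pair $\beta$ with $s_i\beta$ and write $n_\beta=(\beta|\alpha_i^\vee)$. This gives
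$$(\xi_0|\alpha_i^\vee)=\sum_{n_\beta>0}n_\beta\,e^{-\lambda(\beta)}\big(1-e^{n_\beta\lambda(\alpha_i)}\big).$$
The sum is empty if $K$ is affine, and nonempty if $K$ is indefinite. Hence $\xi_0$ is antidominant and satisfies (c).

There are only finitely many polytopes $P_l$. Intersect them with each other and with those hyperplanes $\alpha_i^\perp$ that contain $\xi_0$. The result is a rational polytope. Let $\xi$ be a rational point of it close enough to $\xi_0$ to preserve the strict inequalities.

**Step 3: the tuple $z$.** Choose $N\geq 1$ with $N\xi\in Q$. Since $\xi\perp\Delta_{K_0}$, the character $N\xi$ of $T$ extends trivially across $G_{K_0}$ to the reductive group $R$. Let $E$ be the finite-dimensional $R$-module of $m$-tuples of degree $r$ in $\mathfrak g_K$, and consider
$$\bar x^{\otimes N}\otimes1\in E^{\otimes N}\otimes\mathbb C_{-N\xi}.$$
For every $R$-translate of this vector, $0$ lies in the convex hull of its weights. By the Hilbert–Mumford criterion, its orbit closure does not contain $0$.

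Take a vector of minimal norm in that closure. It has the form $z^{\otimes N}\otimes1$ with $0\ne z\in\overline{\mathbb C^\times R\bar x}$. Differentiating the norm gives
$$\Big(a\,\Big|\sum_k[z_k,z_k^*]\Big)=\sum_k\langle[a,z_k],z_k\rangle=(a|\xi)\,\|z\|^2\qquad(a\in\mathfrak l_{K_0}).$$
The element $\sum_k[z_k,z_k^*]$ has degree $0$, so it lies in $\mathfrak l_{K_0}$, where the form is nondegenerate. Rescaling $z$ gives (d). ∎

The graded pieces of $\mathfrak g_K$, $\mathfrak u^+_{\tilde K}$ and $M(\Lambda)$ are finite-dimensional and $R$-stable. By semicontinuity:

**(S)** On each such piece, the common kernel of the $\bar x_k$ has dimension at most that of the common kernel of the $z_k$.

**Proposition 3.2.** *There is no nonzero finite-dimensional $V$-stable subspace in*

(i) *$M(\Lambda)$, if $(\Lambda|\alpha_i)>0$ for some $i\in K$;*

(ii) *$\mathfrak g/\mathfrak p^-_{\tilde K}$.*

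*Proof.* The assertions are $G_K$-invariant, so we may use Proposition 3.1. As a graded $\mathfrak g_K$-module, $\mathfrak g/\mathfrak p^-_{\tilde K}$ is $\mathfrak u^+_{\tilde K}$. In both cases the Hermitian form is positive definite and every weight has negative product with $\xi$.

By (1), $\sum_k\|z_ku\|^2>0$ for $u\neq0$. By (S), the $\bar x_k$ have no common kernel. So for any vector of top degree $d$, some $x_k$ produces a vector of top degree $d+r$. Degrees are therefore unbounded on every nonzero $V$-stable subspace. ∎

**Proposition 3.3.** *Suppose $m=1$ and $K$ is indefinite. Then every element of $\mathfrak g_K$ of positive degree that commutes with $\bar x$ is a multiple of $\bar x$.*

*Proof.* By (S), it suffices to prove the same statement for $z$. Let $y=\sum y_\alpha\in\mathfrak g_K$ have degree $d>0$, with $[z,y]=0$. By (1),
$$0=\|[z^*,y]\|^2-\sum_\alpha(\xi|\alpha)\|y_\alpha\|^2, \tag{3}$$
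and each $(\xi|\alpha)$ is negative. If $d\ne r$, then $[z^*,y]\in\mathfrak n_+\oplus\mathfrak n_-$, so $y=0$. Now let $d=r$. The difficulty is that the form is indefinite on $\mathfrak h$.

For a root $\alpha\in\Delta_K$ of degree $r$, let $\bar\alpha$ be the average of its $W_{K_0}$-orbit. This is its projection to $Q_{K_0}^\perp$. We claim that
$$(\bar\alpha|\bar\beta)\le0\quad\text{if }\bar\alpha\ne\bar\beta. \tag{4}$$
For $w\in W_{K_0}$, the difference $w\alpha-\beta$ has degree $0$ and is not in $Q_{K_0}$, so it is neither zero nor a root. Hence $(w\alpha|\beta)\le0$, by root strings if one of the roots is real and by (F1) otherwise. Averaging gives (4).

Write $z=\sum_az_a$ and $y=\sum_ay_a$, grouping root components by the value $a=\bar\alpha$. Put $m_a=\|z_a\|^2$ and $\mathcal A=\{a:m_a>0\}$. Averaging the $\mathfrak h$-component of $[z,z^*]=\xi$ gives $\xi=\sum m_aa$. Write $y_a=c_az_a+y_a'$ with $y_a'\perp z_a$.

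The $\mathfrak h$-component of $[y,z^*]$ is $\sum m_ac_aa$ plus an element of $\mathbb CQ_{K_0}$. These two terms are orthogonal, and the Hermitian form is positive definite on $\mathbb CQ_{K_0}$. Therefore
$$\|[z^*,y]\|^2\ge\sum_{a,b}m_am_b(a|b)\,c_a\bar c_b .$$
Substituting in (3) and using $(\xi|a)=\sum_bm_b(a|b)$, we obtain
$$0\ge-\frac12\sum_{a,b\in\mathcal A}m_am_b(a|b)\,|c_a-c_b|^2-\sum_a(\xi|a)\|y_a'\|^2 .$$
By (4), every term on the right is nonnegative. So all $y_a'$ vanish, and $c_a=c_b$ whenever $(a|b)\ne0$. It remains to show that $\mathcal A$ is not a disjoint union of nonempty orthogonal sets $\mathcal A_1,\mathcal A_2$.

Suppose it is. The vectors $\xi$ and $a$ are rational, so $\xi=\sum_{\mathcal A}m_a'a$ for some positive rational $m_a'$. Put $\xi_s=\sum_{\mathcal A_s}m_a'a$. Then $(\xi_1|\xi_2)=0$, and $\xi_s$ is a positive combination of positive roots $\alpha$ with $(\xi_s|\alpha)=(\xi|\alpha)<0$.

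We claim that $(\mu|\xi_s)\ge0$ for all $\mu\in W\Lambda_i$. If not, choose a counterexample with $\operatorname{ht}(\Lambda_i-\mu)$ minimal. One of the roots $\alpha$ above has $(\mu|\alpha)<0$, and it is real by (F1). Then $s_\alpha\mu=\mu+k\alpha$ with $k>0$ is a counterexample of smaller height. This proves the claim.

Thus all $W$-conjugates of $\xi_1$ and $\xi_2$ have nonnegative coefficients. Since $\xi_2$ is rational, it has a conjugate of minimal height, which is antidominant. Hence $(w\xi_1|\xi_2)\le0$ for all $w\in W$.

If $(\xi_1|\alpha_i)>0$, then $(\xi_2|\alpha_i)<0$ because $\xi$ is antidominant, and so $(s_i\xi_1|\xi_2)>0$. Thus $\xi_1$ is antidominant. As $(\xi_1|\xi_2)=0$, it is orthogonal to $\alpha_i$ for every $i\in\operatorname{supp}\xi_2$.

If $\operatorname{supp}\xi_1\ne K$, some $i\in K\setminus\operatorname{supp}\xi_1$ is adjacent to $\operatorname{supp}\xi_1$. This $i$ lies in $\operatorname{supp}\xi_2$ and has $(\xi_1|\alpha_i)<0$, which is impossible. So $\xi_1$ has support $K$, and by symmetry so does $\xi_2$. Then $\xi_1\perp\Delta_K$, contradicting $(\xi_1|a)<0$ for $a\in\mathcal A_1$. ∎

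## 4. Automatic integrability

For $X\in\mathfrak g$, let $N(X)=\bigcup_n\ker(\operatorname{ad}X)^n$.

**Proposition 4.1.** *Let $(X,H,Y)$ be an $\mathfrak{sl}_2$-triple in $\mathfrak g$ such that $X$ lies in no negative Borel. Then there is a negative parabolic $\mathfrak q$ of infinite codimension with $X\notin\mathfrak q$ and*
$$N(X)\subset\mathbb CX\oplus\mathfrak q .$$
*Every element of $N(X)$ that is ad-locally finite on $\mathfrak g$ lies in $\mathfrak q$.*

*Proof.* We may assume that $\mathbb CX$ is $J$-reduced. Then $J\ne\emptyset$. Let $K$ be a component of $J$; by (R) it is not of finite type. Apply Proposition 3.1. By Proposition 3.2(ii), $N(X)\subset\mathfrak p^-_{\tilde K}$.

Let $\pi:\mathfrak p^-_{\tilde K}\to\mathfrak l_{\tilde K}/\mathfrak g_{K^\perp}$ be the projection. The target is graded and has derived algebra $\mathfrak g_K$. The top component of $\pi X$ is $\bar x$.

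Suppose $K$ is affine. The triple lies in $N(X)$, and $\pi$ maps it into $\mathfrak g_K$. Modulo its centre $\mathfrak c$, the algebra $\mathfrak g_K$ embeds in $\mathring{\mathfrak g}\otimes\mathbb C(t)$ with $\mathring{\mathfrak g}$ finite-dimensional [Kac, Thms 7.4, 8.3]. The relation $[H,X]=2X$ therefore gives $(\operatorname{ad}\pi X)^n=0$ on $\mathfrak g_K$ for some $n$. The same identity holds for $\bar x$, and hence for $z$.

However, $[z,z^*]=\xi\in\mathfrak c$, and the Hermitian form is positive definite on $\mathfrak g_K/\mathfrak c$. So $\operatorname{ad}z$ is a normal nilpotent operator there, and it vanishes. Since $\mathfrak g_K$ is perfect, $z$ is central. This contradicts $[z,z^*]\ne0$.

Thus $K$ is indefinite. Put $\mathfrak q=\mathfrak p^-_{K_0\cup K^\perp}$. Let $y\in N(X)$, and suppose $\pi y$ has top degree $d>0$. If its top component were not a multiple of $\bar x$, Proposition 3.3 would show that $(\operatorname{ad}\pi X)^n\pi y$ has top degree $d+nr$ for all $n$. This is impossible.

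Subtract the appropriate multiple $cX$ from $y$ and apply the same argument again. We find that $\pi(y-cX)$ has no component of positive degree, that is, $y-cX\in\mathfrak q$. If $c\ne0$, then $\pi y$ has top component $c\bar x$. By Proposition 3.3, it then does not act locally finitely on $\mathfrak g_K$. ∎

The next lemma includes, for completeness, facts going back to [KP].

**Lemma 4.2.**

(a) *Let $\mathfrak s\cong\mathfrak{sl}_2$ be a subalgebra of $\mathfrak g$. If each nilpotent element of $\mathfrak s$ lies in a Borel of each sign, then $\mathfrak s$ acts locally finitely on every integrable module. This holds if $\mathfrak s$ acts locally finitely on $\mathfrak g$.*

(b) *A finite-dimensional subalgebra acting locally finitely on $M(\rho)$ is conjugate into some $\mathfrak p_J^-$ with $J$ of finite type.*

(c) *For $\mathfrak{sl}_2$-triples $(X,H,Y)$ acting locally finitely on $M(\rho)$, the number $(H|H)$ lies in a finite set of positive rationals computable from $A$.*

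*Proof.* (a) By the Birkhoff decomposition, each nilpotent element of $\mathfrak s$ is conjugate into some $\mathfrak b_-\cap\dot w\mathfrak b_+$. This algebra is spanned by $\mathfrak h$ and finitely many real root vectors, so it acts locally finitely by (F4). Now apply (F4) to a basis of nilpotent elements of $\mathfrak s$. For the last assertion, $N(X)=\mathfrak g$ for each nilpotent $X\in\mathfrak s$, so Proposition 4.1 and its mirror image apply.

(b) Apply Proposition 3.2(i) to a reduced conjugate.

(c) Conjugate the triple into $\mathfrak p_J^-$ as in (b) and project it to $\mathfrak l_J$. The projection preserves the form and gives a nonzero triple in the semisimple algebra $\mathfrak g_J$. Its neutral element is conjugate to an element of $\mathfrak h\cap\mathfrak g_J$ on which the $\alpha_i$, $i\in J$, take values in $\{0,1,2\}$ [D]. ∎

**Theorem 4.3.** *Let $L$ be a Lie algebra generated by ad-locally finite elements and having no quotient isomorphic to $\mathfrak{sl}_2$. Let $\mathfrak s\cong\mathfrak{sl}_2$ be a subalgebra acting locally finitely on $L$. For every homomorphism $\varphi:L\to\mathfrak g$, the algebra $\varphi(\mathfrak s)$ acts locally finitely on every integrable $\mathfrak g$-module.*

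*Proof.* Suppose not. By Lemma 4.2(a) and mirror symmetry, we may assume that $X=\varphi(e)$ lies in no negative Borel for some nilpotent $e\in\mathfrak s$. Since $\varphi(L)\subset N(X)$, Proposition 4.1 gives a subalgebra $L_0=\varphi^{-1}(\mathfrak q)$ with $L=\mathbb Ce\oplus L_0$.

We use the classical realization by vector fields [Bl]. The algebra $L$ acts by derivations on $\operatorname{Hom}_{U(L_0)}(U(L),\mathbb C)$. The map $f\mapsto\sum f(e^n)t^n/n!$ identifies this algebra with $\mathbb C[[t]]$, and $e$ acts as $\partial=d/dt$. Since $\operatorname{ad}e$ is locally nilpotent, each element of $L$ acts as $p(t)\partial$ with $p$ a polynomial.

If $\deg p=d\ge3$, then by induction $(\operatorname{ad}p\partial)^n\partial$ has degree exactly $n(d-1)$. So ad-locally finite elements have $\deg p\le2$. Hence the image of $L$ lies in $\langle\partial,t\partial,t^2\partial\rangle\cong\mathfrak{sl}_2$. The image of $\mathfrak s$ is nonzero, so $L$ maps onto $\mathfrak{sl}_2$, a contradiction. ∎

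**Proof of Theorem A.** It suffices to show that $\mathfrak g'(B)$ has no quotient $\mathfrak{sl}_2$. Given a surjection, some component already surjects, so assume $B$ is indecomposable. By connectedness, no $h_j$ maps to zero. The images of the $h_j$ are commuting neutral elements, so they agree up to sign. Hence every $b_{ij}$ is $\pm2$. For $i\ne j$ it is $-2$, and $h_i,h_j$ have opposite images. So $B$ is $A_1$ or $A_1^{(1)}$. ∎

**Proof of Theorem B(a).** By Lemma 4.2(a) and (F4), the image acts locally finitely on all integrable modules. By Lemma 4.2(b), its mirror image and the Birkhoff decomposition, we may assume that it lies in $\mathfrak a=\mathfrak p_J^-\cap\dot w\mathfrak p_{J'}^+$ with $J,J'$ of finite type.

The algebra $\mathfrak a$ is finite-dimensional. It is the semidirect product of the reductive algebra $\mathfrak l_J\cap\dot w\mathfrak l_{J'}$ and a nilpotent ideal $\mathfrak u$ spanned by real root vectors. By Malcev's theorem, an element of $\exp\operatorname{ad}_{\mathfrak a}\mathfrak u$ moves the image into $\mathfrak g_J$. This unipotent group is generated by root groups, so the element comes from $G$. ∎

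## 5. Standard form for an indefinite source

Let $B$ be indecomposable and indefinite, and let $L=\mathfrak g'(B)$ have simple roots $\beta_j$. By (F1), fix a positive root $\gamma=\sum k_j\beta_j$ with all $k_j>0$ and all $\gamma(h_j)<0$. Choose $x\in L_\gamma$ and $y\in L_{-\gamma}$ such that
$$\theta=[x,y]=\sum c_jh_j,\qquad c_j\in\mathbb Z_{>0}.$$
Then $\beta_j(\theta)<0$ for all $j$.

Given a nonzero $\varphi:L\to\mathfrak g$, denote images by capital letters: $E_j,F_j,H_j,X,Y,\Theta$. Theorem A applies to $\varphi$, and all $H_j$ are nonzero. Invariance of the form and Lemma 4.2(c) give
$$(H_i|H_j)=\tfrac12b_{ij}(H_j|H_j),\qquad(\Theta|\Theta)=\tfrac12\sum_jc_j\beta_j(\theta)(H_j|H_j)<0. \tag{5}$$
Let $V_+$ be the span of the $H_j,E_j$, and $V_-$ the span of the $H_j,F_j$.

**Lemma 5.1.** *For some $i\in I$, the module $M(\Lambda_i)$ has a nonzero finite-dimensional subspace stable under $V_+$ or under $V_-$.*

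*Proof.* The elements $X,\Theta,Y$ span a copy of $\mathfrak{sl}_2$ whose neutral element is a real multiple of $\Theta$. By (5) and Lemma 4.2(c), it does not act locally finitely on $M(\rho)$. But $\Theta$ does, and so does every negative Borel. By (F4), one of $X,Y$ lies in no negative Borel. Using the Chevalley involution of $L$, we may assume that it is $X$.

Let $\mathfrak q$ be given by Proposition 4.1. The $H_j$ lie in $N(X)$ and are ad-locally finite, so they lie in $\mathfrak q$. Being a proper negative parabolic, $\mathfrak q$ stabilizes a line $\mathbb Cv$ in some $M=M(\Lambda_i)$. We show that almost all negative root spaces of $L$ kill $v$.

Define a seminorm with kernel $\mathbb R\gamma$ by
$$\sigma\Big(\sum a_j\beta_j\Big)=\max_j\frac{a_j}{k_j}-\min_j\frac{a_j}{k_j}.$$
Let $\alpha$ be a negative root of $L$ with $\sigma(\alpha)>1$. For some $n\ge1$, the vector $\alpha+n\gamma$ has coefficients of both signs. Hence $\varphi(L_\alpha)\subset N(X)\subset\mathbb CX\oplus\mathfrak q$.

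The element $\Theta\in\mathfrak q$ has a positive eigenvalue on $\varphi(L_\alpha)$ and a negative one on $X$. It follows that $\varphi(L_\alpha)\subset\mathfrak q$, and then that $\varphi(L_\alpha)\subset[\mathfrak q,\mathfrak q]$. So $L_\alpha v=0$.

Let $M'$ be the set of $u\in M$ such that $L_\alpha u=0$ for all negative roots $\alpha$ with $\sigma(\alpha)$ sufficiently large. It contains $v$. It is an $L$-submodule, because $\sigma(\alpha\pm\beta_j)\ge\sigma(\alpha)-\sigma(\beta_j)$.

Hence $M'$ is stable under $\exp(F_1)\exp(-E_1)\exp(F_1)$, which implements the simple reflection $s_1$ of $L$. Therefore $L_\alpha v=0$ also holds for negative $\alpha$ with $\sigma(s_1\alpha)$ sufficiently large. As $s_1\gamma\notin\mathbb R\gamma$, the function $\sigma+\sigma\circ s_1$ is a norm. So all but finitely many negative root spaces kill $v$.

Let $L_-$ be the subalgebra generated by the $f_j$. We have shown that an ideal of finite codimension in $L_-$ kills $v$, and hence kills $U(L_-)v$. By both parts of (F4), $U(L_-)v$ is finite-dimensional. It is $V_-$-stable, since $v$ is an eigenvector of each $H_j$. ∎

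Let $K\subset I$ be connected. Call $\varphi:L\to\mathfrak g_K$ *positive* if
$$E_j\in\mathfrak n_+,\qquad F_j\in\mathfrak n_-,\qquad H_j\in\sum_{i\in K}\mathbb Z_{\ge0}\alpha_i^\vee,$$
and $\Theta$ is antidominant with support $K$. Call it *negative* if its composite with the Chevalley involution of $L$ is positive. In either case $K$ is indefinite, by (5).

**Lemma 5.2.** *Let $I$ be connected. If $\varphi(L)$ lies in no proper negative parabolic, then $\varphi$ is conjugate to a positive or negative homomorphism $L\to\mathfrak g_I$. Conversely, the image of such a homomorphism lies in no proper parabolic of either sign.*

*Proof.* Using the Chevalley involution of $L$, assume that Lemma 5.1 holds for $V_-$. Conjugate so that $V_-$ is $J$-reduced. We claim that $J=\emptyset$.

Suppose $K$ is a component of $J$. The eigenvalues of $\theta$ on $L_-$ are positive, so every finite-dimensional quotient of the algebra generated by $V_-$ is solvable. By (R), $K$ is not of finite type.

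Since $[V_-,E_j]\subset V_-+\mathbb CE_j$, Proposition 3.2(ii) gives $E_j\in\mathfrak p^-_{\tilde K}$. So $\varphi(L)\subset\mathfrak p^-_{\tilde K}$, which forces $\tilde K=I$ and hence $K=I$. Proposition 3.2(i) now contradicts Lemma 5.1. This proves the claim.

Thus the algebra generated by $V_-$ acts locally finitely on every $M(\Lambda_i)$. In a finite-dimensional $V_-$-stable subspace, take a common eigenvector of the $H_j$ with maximal $\Theta$-eigenvalue. It is killed by all $F_j$, so its $H_j$-eigenvalues are nonpositive. Hence all eigenvalues of $\Theta$ on $M(\Lambda_i)$ are nonpositive.

By (F3), conjugate the $H_j$ into $\mathfrak h$. They lie in $[\mathfrak g,\mathfrak g]$ and have integer eigenvalues on each $M(\Lambda_i)$, so they lie in the coroot lattice. Considering the weights $-w\Lambda_i$, we see that all $W$-conjugates of $\Theta$ have nonnegative coefficients. Conjugate so that $\Theta$ has minimal height. Then $\Theta$ is antidominant, and the signs of its eigenvalues give $E_j\in\mathfrak n_+$ and $F_j\in\mathfrak n_-$.

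The lowest weight vector $v_i\in M(\Lambda_i)$ is killed by $F_j$, so $\Lambda_i(H_j)\ge0$. If $\Lambda_i(\Theta)=0$, then $v_i$ is killed by all $H_j$, and hence by $L$. This would put $\varphi(L)$ in the stabilizer $\mathfrak p^-_{I\setminus\{i\}}$ of $\mathbb Cv_i$. So $\Theta$ has support $I$, and $\varphi$ is positive.

Conversely, if $\varphi$ is positive, then $\Theta$ has only negative eigenvalues on each $M(\Lambda_i)$. It has only positive eigenvalues on each fundamental highest weight module. But a perfect subalgebra of a proper parabolic kills a nonzero vector in one of these modules. ∎

**Proof of Theorem B(b).** Call a subalgebra of $\mathfrak l_J$ *full* if none of its $G_J$-conjugates lies in $\mathfrak p^\pm_{J''}$ with $J''\subsetneq J$.

Conjugate $\varphi$ so that $\varphi(L)$ is $J$-reduced. Its projection to $\mathfrak l_J$ lands in $\mathfrak g_J=\bigoplus_K\mathfrak g_K$. By Lemma 5.2, each component of the projection is $G_K$-conjugate to a positive or negative homomorphism, and the projection is full. It remains to remove the part of $\varphi$ in $\mathfrak u_J^-$.

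By the mirror argument, some conjugate $g^{-1}\varphi(L)$ lies in a standard parabolic $\mathfrak p^+_{J'}$ and has full projection to $\mathfrak l_{J'}$. Write $g=b_-\dot wb_+$ by the Birkhoff decomposition, and replace $\varphi$ by $b_-^{-1}\varphi$. The element $b_-$ acts on $\mathfrak p_J^-/\mathfrak u_J^-$ through $TG_J$, so it preserves fullness. The same holds for $b_+$ and $J'$. Thus
$$\varphi(L)\subset\mathfrak a=\mathfrak p_J^-\cap\dot w\mathfrak p^+_{J'},$$
and the projections of $\varphi(L)$ to $\mathfrak l_J$ and of $\dot w^{-1}\varphi(L)$ to $\mathfrak l_{J'}$ are both full.

Let $\mu$ be the linear form with $\mu(\alpha_i)=0$ for $i\in J'$ and $\mu(\alpha_i)=1$ otherwise. The form $w\mu$ is nonnegative on the roots of $\mathfrak a$. It is negative on only finitely many positive roots. Hence some $W_J$-conjugate of it is nonnegative on all $\alpha_i$ with $i\in J$.

Fullness therefore forces $w\mu$ to vanish on $\Delta_J$, so $\Delta_J\subset w\Delta_{J'}$. By symmetry these sets are equal. Consequently
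$$\mathfrak a=\mathfrak l_J\oplus\mathfrak u,\qquad \mathfrak u=\mathfrak u_J^-\cap\dot w\mathfrak u^+_{J'}.$$
The ideal $\mathfrak u$ is finite-dimensional and nilpotent. By Lemma 2.1, $\mathfrak g_J$ acts trivially on it. The perfect algebra $\varphi(L)$ lies in the direct product $\mathfrak g_J\times\mathfrak u$, hence in $\mathfrak g_J$. Conjugating by $G_J$ now makes each component positive or negative. ∎

## 6. Finiteness

**Proof of Theorem C for $B$ indecomposable and indefinite.** By the proof of Theorem B(b), it suffices to consider positive homomorphisms $L\to\mathfrak g_K$. Write $\Theta=\sum_{i\in K}t_i\alpha_i^\vee$ and $d_i=-\alpha_i(\Theta)$. These are integers with $t_i\ge1$ and $d_i\ge0$, and
$$-(\Theta|\Theta)=\sum_{i\in K}\frac{2t_id_i}{(\alpha_i|\alpha_i)}.$$
By (5) and Lemma 4.2(c), this number is positive and has a computable upper bound. So all $d_i$ and at least one $t_i$ are bounded. For adjacent $i,k$ we have $t_k\le2t_i+d_i$. By connectedness, all $t_i$ are bounded.

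Since $\Theta=\sum c_jH_j$ and the $H_j$ have nonnegative integer coefficients, there are finitely many tuples $(H_j)$. This proves (a) in this case.

Next we show that
$$K_1=\{i\in K:d_i=0\}\ \text{ is of finite type.} \tag{6}$$
It is a proper subset of $K$. For a component $C$ of $K_1$, the element $\sum_{k\in C}t_k\alpha_k^\vee$ is nonnegative on each $\alpha_i$ with $i\in C$. It is positive when $i$ is adjacent to $K\setminus C$. So $C$ is of finite type by [Kac, Thm 4.3].

By Lemma 2.2 applied to $-\Theta$, the roots occurring in the eigenvectors $E_j,F_j$ have computably bounded height. This gives the subspace in (b). The homomorphisms sending the generators into it are the solutions of a computable finite system of polynomial equations over $\mathbb Q$, given by the Chevalley–Serre relations. By Lemma 2.1, a solution is injective exactly when the $H_j$ are linearly independent. Elimination theory decides whether such a solution exists. ∎

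**Proof of Theorem C(a) in general.** We use induction on the number of components of $B$, for all $A$. If $B$ is of finite type, apply Theorem B(a) and the classical finiteness theorem for homomorphisms of semisimple Lie algebras.

Otherwise write $\mathfrak g'(B)=L\oplus L'$ with $L$ indecomposable and indefinite. Conjugate so that $\varphi|_L$ is a sum of positive and negative homomorphisms $\varphi_K$, over the components $K$ of some $J$. The images of the coroots of $L$ then lie in a fixed finite set. Let $\mathfrak t\subset\mathfrak h$ be their span.

By Lemma 5.2, $\varphi(L)$ is full in $\mathfrak l_J$. Apply Proposition 3.2(ii) and its mirror image to the span of its generators. The centralizer of $\varphi(L)$ lies in $\bigcap_K\mathfrak l_{\tilde K}=\mathfrak l_{\tilde J}$. Hence $\varphi(L')\subset\mathfrak g_J\oplus\mathfrak g_{J^\perp}$.

The $\mathfrak g_K$-component of $\varphi(L')$ commutes with $\varphi_K(\theta)$. By (6), we get $\varphi(L')\subset\mathfrak g_{J_1}\oplus\mathfrak g_{J^\perp}$ with $J_1\subset J$ of finite type.

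The $\mathfrak g_{J_1}$-components of the images of the coroots of $L'$ are commuting semisimple elements that centralize $\mathfrak t$. The centralizer of $\mathfrak t$ in $G_{J_1}$ conjugates them into $\mathfrak h$. There they lie in a finite set, since each is zero or the neutral element of a triple in $\mathfrak g_{J_1}$. Finally, apply the induction hypothesis to $L'\to\mathfrak g_{J^\perp}$, noting that $G_{J^\perp}$ fixes $\mathfrak g_J$ pointwise. ∎

## 7. Consequences and examples

**Proof of Corollary D.** A π-system of type $B$ gives an integrable homomorphism whose characteristic is its tuple of coroots [CRRRV, Thm 2.5]. So Theorem C(a) gives finiteness.

Conversely, let $B_1$ be an affine component of $B$, and take $A=B$. There are infinitely many orbits of π-systems of type $B_1$ in $B_1$ [CRRRV, Thm 4.2]. Adjoin to them the simple roots of the other components. ∎

**Proof of Corollary E.** Put $\mathfrak g'=\mathfrak g'(A)$ and $\mathfrak h'=\mathfrak h\cap\mathfrak g'$. The centre $\mathfrak c$ is the radical of the form on $\mathfrak h'$. Let $\varphi\ne0$ be an endomorphism. By Theorem A and (F3), we may assume $\varphi(\mathfrak h')\subset\mathfrak h'$.

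By (5) and connectedness, $\varphi$ multiplies the form on $\mathfrak h'$ by a positive scalar. Comparing ranks gives $\varphi(\mathfrak h')+\mathfrak c=\mathfrak h'$, and then $\varphi(\mathfrak c)\subset\mathfrak c$. So $\varphi$ induces an endomorphism $\bar\varphi$ of $\mathfrak g'/\mathfrak c$, injective by Lemma 2.1, which restricts to a bijection $\tau$ of $\mathfrak h'/\mathfrak c$.

By Theorem C, two distinct powers of $\varphi$ have the same characteristic. Hence $\tau^n=w$ for some $n\ge1$ and $w\in W$. The weight spaces of $\mathfrak h'/\mathfrak c$ in $\mathfrak g'/\mathfrak c$ are finite-dimensional, because $\theta$ is negative on every simple root.

The map $\bar\varphi^n$ injects the weight space of $\mu$ into that of $w\mu$, which has the same dimension. So $\bar\varphi$ is bijective. Since $\mathfrak g'$ is perfect, $\varphi$ is surjective. It follows that $\varphi(\mathfrak c)=\mathfrak c$, so $\varphi$ is also injective. ∎

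**Proof of Corollary F.** The relation is reflexive, and it is transitive [CRRRV, Cor. 2.14]. Suppose $A\preceq B\preceq A$. The two matrices have the same size, so each π-system spans the ambient rational root space.

Each component of one matrix is sent into a single component of the other, and every component is reached. Both maps on components are therefore bijections. Their composite has finite order, so transitivity reduces us to indecomposable $A$ and $B$. These have the same type, and the finite and untwisted affine cases are known [RRV, Cor. 3.3, Prop. 4.1].

If they are indefinite, Corollary E shows that the embeddings in both directions are isomorphisms. The π-system of type $B$ is then a root basis for $A$. It is $W$-conjugate to the simple roots up to sign [Kac, Prop. 5.9], so $A=B$.

If both are twisted affine, reduce the real roots modulo the radical of the form. The two resulting finite root systems embed in each other, so they are isomorphic. For
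$$A_{2l}^{(2)},\quad A_{2l-1}^{(2)}\ (l\ge3),\quad D_{l+1}^{(2)}\ (l\ge2),\quad E_6^{(2)},\quad D_4^{(3)}$$
these systems are $BC_l$, $C_l$, $B_l$, $F_4$, $G_2$ respectively. They are pairwise distinct, so again $A=B$. ∎

**Proof of Corollary G.** The first assertion follows from Theorems A and C.

The root lattice of $E_{10}$ is the even unimodular lattice of signature $(9,1)$, and its roots are the nonzero vectors of norm at most $2$ [Kac, Prop. 5.10]. The Dynkin index of an embedding is $(H_j|H_j)/2$, which is independent of $j$ by (5). It is invariant under $\operatorname{Aut}(E_{10})$, since this group is generated by $G$, $T$ and the Chevalley involution [PK].

Suppose the index is one. By Theorem B we may assume that the $H_j$ lie in the root lattice, so they are real roots. Their real span has signature $(2,1)$, so its orthogonal complement is positive definite. If a root $\alpha$ occurs in $E_j$, then $\alpha-H_j$ lies in that complement. Hence
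$$2\ge(\alpha|\alpha)=2+(\alpha-H_j|\alpha-H_j),$$
and $\alpha=H_j$. The same argument applies to $F_j$.

So the embedding is regular. Its π-system is unique up to $\pm W$ [CRRRV, Prop. 2.13, Cor. 6.6], and $T$ rescales the three $E_j$ independently. This gives a single orbit.

For index two, write the lattice as $E_8\oplus\mathbb Z\delta\oplus\mathbb Zd$, with $\delta,d$ isotropic and $(\delta|d)=-1$. In the usual coordinates on $E_8$, put
$$p_1=d-\delta,\qquad a_1=\delta-\varepsilon_1+\varepsilon_4,\qquad b_1=\varepsilon_1-\varepsilon_2,$$
$$p_2=d+\delta+\varepsilon_3+\varepsilon_4+\varepsilon_5+\varepsilon_6,\qquad a_2=\varepsilon_2-\varepsilon_3,\qquad b_2=\varepsilon_3-\varepsilon_4 .$$
All six vectors have norm $2$. The only other nonzero products are $(p_k|a_k)=-1$ and $(a_k|b_l)=-1$ for $k,l\in\{1,2\}$. Thus they form a π-system.

For each of the pairs $p,a,b$, add the two commuting root $\mathfrak{sl}_2$-triples. The three resulting triples satisfy the Chevalley relations for
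$$\begin{pmatrix}2&-1&0\\-1&2&-2\\0&-2&2\end{pmatrix}.$$
They act locally finitely, so the Serre relations follow from $\mathfrak{sl}_2$-theory. Since $AE_3$ is simple, this defines an embedding, and its index is two. ∎

**Example 7.1 (a continuous family).** Let $A$ have simple roots $\alpha_0,\alpha_1,\alpha_2$ of norms $2,4,4$, with all mutual products equal to $-2$. The real roots $\gamma_j=\alpha_0+\alpha_j$, $j=1,2$, have norm $2$, are orthogonal to $\alpha_0$, and satisfy $(\gamma_1|\gamma_2)=-4$.

For $u\in G_{\{0\}}\cong SL_2(\mathbb C)$, take the root triple of $\gamma_1$ and the $u$-conjugate of the root triple of $\gamma_2$. No vector $\alpha_1-\alpha_2+k\alpha_0$ is a root. As above, the two triples therefore define an embedding $\varphi_u$ of $\mathfrak g'(B)$, where $B=\left(\begin{smallmatrix}2&-4\\-4&2\end{smallmatrix}\right)$. All $\varphi_u$ have characteristic $(\gamma_1,\gamma_2)$.

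The derived algebra of the centralizer of $H_1,H_2$ is $\mathfrak g_{\{0\}}$. On it, $P_1=\operatorname{ad}F_1\operatorname{ad}E_1$ kills $\alpha_0^\vee$ and acts by $2$ on $\mathfrak g_{\pm\alpha_0}$. Moreover $P_2=\operatorname{ad}F_2\operatorname{ad}E_2=uP_1u^{-1}$ there. Hence
$$\operatorname{tr}(P_1P_2)=4+(\alpha_0^\vee|u\alpha_0^\vee)^2 .$$
This trace depends only on the $\operatorname{Aut}(\mathfrak g)$-orbit of $\varphi_u$, and it takes every complex value. So one characteristic contains uncountably many inequivalent embeddings.
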